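\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\Bun}{\mathfrak{Bun}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\title[Conifold transitions in higher dimensions]{Gromov--Witten invariants and conifold transitions in higher dimensions}
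\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how Gromov--Witten invariants of genus $0$ and $1$ change under a conifold transition of projective varieties of any dimension. We assume that the line bundle of local smoothings is nonnegative on rational and elliptic curves, which is automatic for fourfolds. In genus $0$ we prove the predicted naturality of quantum cohomology. In genus $1$ the threefold formula of Li and Ruan acquires a correction, which we express through the invariants of the singular locus and of a divisor in it. For Calabi--Yau varieties of dimension at least $4$ this accounts for all genera. For Calabi--Yau fourfolds we deduce that the Gopakumar--Vafa type invariants of Klemm and Pandharipande are conserved when the singular locus has no elliptic component.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
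A conifold transition contracts a family of rational curves in a nonsingular variety $Y$ to a locus of nodes, and then smooths the nodes to obtain a nonsingular variety $X$. Morrison \cite{Mor99} and Ruan \cite{Rua99} predicted that the quantum cohomology of $X$ is obtained from that of $Y$ by specializing the parameters of the exceptional curves.

For threefolds the nodes are isolated. Li and Ruan \cite{LR01} proved in this case that each invariant of $X$ is a finite sum of invariants of $Y$; see also \cite{LY04,LLW18}. Iritani and Xiao \cite{IX16} restated the result in terms of a subquotient of the quantum cohomology of $Y$. By direct computation they found the same pattern for toric degenerations of $\mathrm{Gr}(2,4)$ and $\mathrm{Gr}(2,5)$. Mi and Shoemaker \cite{MS23} proved a genus $0$ comparison for a class of transitions between toric hypersurfaces.

Conifold transitions also connect many families of Calabi--Yau fourfolds \cite{BLS97,IJMMP13}, but to our knowledge no general formula has been proved beyond dimension $3$. Two new features appear there. The singular locus has positive dimension and contains curves of its own. Moreover the vanishing spheres collapse along a divisor in the singular locus. We show that both features are invisible in genus $0$, and that each contributes a term in genus $1$.

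\subsection{Conifold transitions}\label{sec:setup}
We work over $\CC$. Cohomology and Chow groups have rational coefficients, and curve classes are integral homology classes modulo torsion. A \emph{conifold transition} from $Y$ to $X$ consists of the following data.
\begin{enumerate}[(C1)]
\item A projective variety $X_0$ of dimension $n\ge 3$ whose singular locus $\Sigma$ is nonsingular of dimension $n-3$. Locally analytically along $\Sigma$, it is the product of $\Sigma$ with the node $x_1x_2-x_3x_4=0$.
\item A projective resolution $\psi:Y\to X_0$ which is an isomorphism away from $\Sigma$, and along $\Sigma$ is locally the product of $\Sigma$ with a small resolution of the node.
\item A flat projective family $\cX$ over a nonsingular pointed curve, with special fiber $X_0$ and nonsingular general fiber $X$. Its first order part defines a section $\varepsilon$ of the line bundle $L=\mathcal{E}xt^1(\Omega_{X_0},\O_{X_0})$ on $\Sigma$. We require $\varepsilon$ to be transverse to the zero section.
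\end{enumerate}
Let $B\subset\Sigma$ be the zero locus of $\varepsilon$. It is a nonsingular divisor, possibly empty. Let $j:Z\hookrightarrow Y$ be the exceptional locus and $p:Z\to\Sigma$ the projection, which is a $\P^1$-bundle. We write $w\in H^2(\Sigma,\Z/2)$ for its second Stiefel--Whitney class, so that $w\equiv c_1(V)$ if $Z=\P(V)$. The connected components of $\Sigma$ are denoted by $\Sigma_i$, and $\ell_i$ is the class of a fiber of $Z_i=p^{-1}(\Sigma_i)$.

For $g=0$ or $1$ we consider the condition
\begin{itemize}
\item[$(N_g)$] $L\cdot C\ge 0$ for every integral curve $C\subset\Sigma$ of geometric genus at most $g$.
\end{itemize}
A curve with $L\cdot C<0$ must lie in $B$, so the condition always holds if $n\le 4$. It also holds whenever $L$ is globally generated.

The standard examples come from a general map $\phi:E\to F$ of rank $2$ bundles on a nonsingular projective variety, with $E^\vee\otimes F$ and $\det E^\vee\otimes\det F$ globally generated. Then $X_0$ is the hypersurface $\det\phi=0$, the variety $Y\subset\P(E)$ parametrizes lines in $\ker\phi$, and $X$ is a general member of the linear system of $X_0$.

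\subsection{Gromov--Witten potentials}
Let $c:X\to X_0$ be the collapsing map. Let $\tau$ be the general element of $H^*(X_0)$, with odd coordinates for the odd classes. We use the same letter for its pullback to any space mapping to $X_0$. For a curve class $\beta$ on such a space, $\bar\beta$ denotes its image in $X_0$. For $V=X$ or $Y$ put
$$F_g^V(\tau)=\sum_{\bar\beta\neq0}\ \sum_{k\ge0}\frac{Q^{\bar\beta}}{k!}\,\langle\tau^{k}\rangle^V_{g,\beta},$$
where $\tau^k$ stands for $k$ insertions of $\tau$.

On $Y$ infinitely many effective classes have the same image. We call a series indexed by classes on $Y$ \emph{finite} if, for each value of $\bar\beta$ and each monomial in $\tau$, only finitely many of its terms are nonzero. The finiteness of $F^Y_g$ is part of our statements.

The genus $1$ formula involves a series $r(\tau)$ with values in $H^*(\Sigma)$, which counts rational curves meeting $\Sigma$. It can be read off from the genus $0$ theory of $Y$. For $A$ ample on $Y$ and $\alpha\in H^*(\Sigma_i)$,
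\begin{equation}\label{eq:r}
(A\cdot\ell_i)\int_{\Sigma_i}\alpha\cup r(\tau)=-\sum_{\bar\beta\ne0}\ \sum_{k\ge 0}(A\cdot\beta)\,\frac{Q^{\bar\beta}}{k!}\,\langle j_*p^*\alpha,\tau^k\rangle^Y_{0,\beta}.
\end{equation}
We will see that under $(N_0)$ this series is finite and $r$ does not depend on $A$. Finally, for $M=\Sigma$ or $B$ and $\xi\in H^*(M)$, put
$$\Phi^M(\xi)=\sum_{L\cdot\beta=0}\ \sum_{k\ge0}(-1)^{w\cdot\beta}\,\frac{Q^{\bar\beta}}{k!}\,\langle\xi^k\rangle^M_{1,\beta}.$$
The class $\beta=0$ is included when $k\geq1$.

\subsection{Main results}
Let $K_X=c^*H^*(X_0)$ and $K_Y=\psi^*H^*(X_0)$. We consider the big quantum products of $X$ and $Y$ at $\tau$, with $Q^\beta$ replaced by $Q^{\bar\beta}$. On $Y$ this sets the parameters of the exceptional curves equal to $1$.

\begin{theorem}\label{thm:0}
Suppose that $(N_0)$ holds.
\begin{enumerate}[(a)]
\item The series $F_0^Y$ is finite, and $F_0^Y(\tau)=F_0^X(\tau)$.
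\item The specialized product of two elements of $K_Y$ is defined and lies in $K_Y$. The subspace $K_X$ is closed under the quantum product of $X$. The identity of $H^*(X_0)$ induces an isomorphism of Frobenius algebras
$$K_Y/(K_Y\cap K_Y^\perp)\;\cong\;K_X/(K_X\cap K_X^\perp).$$
\end{enumerate}
\end{theorem}

Part (b) is the naturality of quantum cohomology in the form observed in \cite{IX16}. The proof is in Section \ref{sec:g0}.

\begin{theorem}\label{thm:1}
Suppose that $(N_1)$ holds. Then $F_1^Y$ is finite, and
$$F_1^Y(\tau)-F_1^X(\tau)=\Big[\,2\,\Phi^\Sigma\big(\tau-r(\tau)\big)-\Phi^B\big(\tau-r(\tau)|_B\big)\Big]_+,$$
where $[\ ]_+$ deletes the coefficient of $Q^0$.
\end{theorem}

The proof is in Section \ref{sec:g1}. The formula is a quantum counterpart of the relation $e(Y)-e(X)=2e(\Sigma)-e(B)$ among Euler characteristics. Lemma \ref{lem:test} gives examples in which its right side is nonzero.

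On a Calabi--Yau variety of dimension at least $4$ the invariants of genus $g\ge 2$ vanish for dimension reasons. For such varieties Theorems \ref{thm:0} and \ref{thm:1} therefore cover all genera. We do not treat genus $g\geq 2$ for other varieties, nor transitions for which $(N_g)$ fails.

For Calabi--Yau fourfolds no hypothesis on $L$ is needed. Here $L=K_\Sigma$, so every $\Sigma_i$ is a curve of positive genus. Put $r_i=\int_{\Sigma_i}r(0)$ and $\sigma(k)=\sum_{d\mid k}d$. Let $n_{0,\beta}(\gamma)$ and $n_{1,\beta}$ be the Gopakumar--Vafa type invariants of Klemm and Pandharipande \cite{KP08}, whose definition we recall in Section \ref{sec:cy4}.

\begin{theorem}\label{thm:cy4}
Let $X$ and $Y$ be Calabi--Yau fourfolds related by a conifold transition.
\begin{enumerate}[(a)]
\item We have
$$F_1^Y(0)-F_1^X(0)=\frac1{12}\sum_ir_i+2\sum_{g(\Sigma_i)=1}\ \sum_{k\ge1}\frac{\sigma(k)}{k}\Big((-1)^{w\cdot\Sigma_i}Q^{[\Sigma_i]}e^{-r_i}\Big)^k.$$
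\item Suppose that no $\Sigma_i$ is elliptic. For every nonzero curve class $\eta$ on $X_0$ and every $\gamma\in H^4(X_0)$,
$$\sum_{\bar\beta=\eta}n^Y_{0,\beta}(\gamma)=\sum_{\bar\beta=\eta}n^X_{0,\beta}(\gamma),\qquad \sum_{\bar\beta=\eta}n^Y_{1,\beta}=\sum_{\bar\beta=\eta}n^X_{1,\beta}.$$
Each sum has finitely many nonzero terms.
\end{enumerate}
\end{theorem}

We degenerate $X$ and $Y$ to unions with a common component. For threefolds this is the method of \cite{LR01,LY04}, and it is applied to sheaf counting in \cite{GSh18}. In our setting the remaining components are fibered over $\Sigma$, and one of them has nodal fibers over $B$. We push their virtual cycles down to the space of stable maps to $\Sigma$. These pushforwards are computed over a universal target stack, a technique of Costello, Manolache and Abramovich--Wise \cite{Cos06,Man12b,AW18}. Most of them vanish. The others are determined by counting sections of quadric bundles over an elliptic curve.

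\section{Quadric fibrations over the singular locus}

Let $\N=(I_\Sigma/I_\Sigma^2)^\vee$, where $I_\Sigma\subset\O_{X_0}$ is the ideal of $\Sigma$. This is a bundle of rank $4$. The normal cone of $\Sigma$ is the zero locus of a nondegenerate quadratic form $q:\N\to L$, whose polar form we write as $(\ ,\ )$. The variety $Z$ parametrizes one of the two families of isotropic planes. Hence the structure group of $\N$ is the identity component $G$ of the group of similitudes of $x_1x_2-x_3x_4$. The kernel of the similitude character of $G$ is $SO_4$.

Let $\tX=\mathrm{Bl}_\Sigma X_0=\mathrm{Bl}_ZY$, with exceptional divisor $D=\{q=0\}\subset\P(\N)$. Put
$$P_X=\{[\varphi:u]\in\P(\N\oplus\O)\ :\ q(\varphi)=\varepsilon u^2\},\qquad P_Y=\P(N_{Z/Y}\oplus\O).$$
Both are nonsingular, and $P_Y$ is a small resolution of $\{q(\varphi)=0\}\subset\P(\N\oplus\O)$. Both contain $D$ as the divisor $u=0$. We write $P$ for either one and $\pi:P\to\Sigma$ for the projection. Since $c_1(\N)=2c_1(L)$, adjunction gives
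\begin{equation}\label{eq:c1}
c_1(T_P(-\log D))=\pi^*\big(c_1(\Sigma)+c_1(L)\big)+2[D].
\end{equation}

\begin{lemma}\label{lem:deg}
There are projective degenerations with nonsingular total spaces and normal crossing special fibers
$$X\rightsquigarrow\tX\cup_DP_X,\qquad Y\rightsquigarrow\tX\cup_DP_Y.$$
The class $\tau$ extends to an analytic neighborhood of each special fiber, and its restriction to $P$ is pulled back from $\Sigma$.
\end{lemma}

\begin{proof}
For $Y$ we blow up $Z\times0$ in $Y\times\A^1$.

By the Morse lemma with parameters, $\cX$ is locally given by $q(x)=tf(y,t)$, where $y$ are coordinates on $\Sigma$ and $f(y,0)=\varepsilon$. Substitute $t=s^2$ and blow up $\Sigma=\{x=s=0\}$. In the chart $x=sx'$ the equation becomes $q(x')=f(y,s^2)$, and the fiber $s=0$ is nonsingular by (C3). In the chart $x_1=z$, $x_i=zx_i'$ for $i>1$, $s=zu$, it becomes $x_2'-x_3'x_4'=u^2f$. This is nonsingular along the special fiber, which is the normal crossing divisor $zu=0$. The other charts are similar.

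The involution $s\mapsto-s$ splits the conormal bundle of the center as $\N^\vee\oplus\O$. This identifies the exceptional divisor with $P_X$. In both degenerations a neighborhood of the special fiber retracts to that fiber, which maps to $X_0$ and sends $P$ to $\Sigma$.
\end{proof}

The degeneration formula, recalled in Appendix \ref{app}, expresses the invariants of $X$ and $Y$ as sums over bipartite graphs. The vertices on $\tX$ are the same for the two degenerations. Only two kinds will matter:
\begin{itemize}
\item $I_g(\tau)$ is the generating series of genus $g$ invariants of $(\tX,D)$ with no contact marking and with $\bar\beta\ne0$.
\item $R(\tau)$ is the generating series of genus $0$ maps to $(\tX,D)$ with a single contact marking, of order $1$. We push forward by evaluation at this marking, so $R$ takes values in $H^*(D)$.
\end{itemize}
Let $\tilde r(\tau)$ be the pushforward of $R(\tau)$ to $\Sigma$. We index these series by classes on $Y$, using the map $\tX\to Y$.

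The divisor $-D$ is ample relative to $X_0$. Hence curves in $\tX$ with given $\bar\beta$ and given $D\cdot\beta$ form a bounded family, and the three series are finite. For the same reason every term of $R$ has $\bar\beta\neq0$.

\subsection{Virtual cycles of the quadric fibrations}\label{sec:virtual}
A vertex $v$ on $P$ has a genus $g\le 1$, a number $k$ of interior markings, and $m$ contact markings of orders $\mu_1,\dots,\mu_m\geq1$. We record the projection $\beta_0$ of its class to $\Sigma$. If $P=P_Y$ we also record the degree $d$ of the pullback of $T_{Z/\Sigma}$. Let $M_v$ be the space of stable logarithmic maps with these data.

We call $v$ \emph{stable} if $\beta_0\ne0$ or $2g-2+k+m>0$. In that case projection and stabilization give a map
$$\rho:M_v\to T:=\Mb_{g,k+m}(\Sigma,\beta_0)\times_{\Sigma^m}D^m.$$
Let $[T]^\vir$ be the flat pullback of $[\Mb_{g,k+m}(\Sigma,\beta_0)]^\vir$. Define $[T_B]^\vir\in A_*(T)$ in the same way from the stable maps to $B$ whose class in $\Sigma$ is $\beta_0$. By \eqref{eq:c1}, the virtual dimension of $M_v$ exceeds that of $T$ by
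\begin{equation}\label{eq:kappa}
\kappa=3-3g+L\cdot\beta_0+2\sum_i(\mu_i-1).
\end{equation}

The actual dimension of $T$ may be larger than expected, so $\kappa>0$ does not yet imply any vanishing. We therefore pass to a universal target. The pair $(\N,\varepsilon)$ defines a map from $\Sigma$ to $[\A^1/G]$, and this map is smooth by (C3). Put
$$\fS=[\A^1/G]\ \text{ if }P=P_X,\qquad \fS=BG\ \text{ if }P=P_Y.$$
Then $P$ is the pullback of a flat projective family $\fP\to\fS$.

Assume $(N_g)$, and assume that $(g,k+m)\ne(1,0)$. Consider the stack of prestable genus $g$ curves $C$ with $k+m$ markings and a map to $\fS$, such that $L$ has total degree $L\cdot\beta_0$ and has nonnegative degree on every component. Let $\fB$ be an open substack of finite type containing the image of $\Mb_{g,k+m}(\Sigma,\beta_0)$. Let $\fT\to\fB$ parametrize an isotropic line $v_i\subset\N|_{p_i}$ at each of the $m$ contact markings $p_i$. Proposition \ref{prop:universal} gives a Cartesian diagram
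\begin{equation}\label{eq:diagram}
\vcenter{\xymatrix{
M_v\ar[r]^{\rho}\ar[d]&T\ar[r]\ar[d]&\Mb_{g,k+m}(\Sigma,\beta_0)\ar[d]^{\nu}\\
\fM\ar[r]^{\rho}&\fT\ar[r]&\fB}}
\end{equation}
with $\rho$ proper, and a virtual pullback $\nu^!$ such that
\begin{equation}\label{eq:push}
\rho_*[M_v]^\vir=\nu^!\rho_*[\fM]^\vir .
\end{equation}

\begin{lemma}\label{lem:dim}
The stack $\fB$ has its expected dimension, and $[\fB]^\vir=[\fB]$. It is smooth if $g=0$ or $P=P_Y$.
\end{lemma}

\begin{proof}
The stack $\Bun$ of prestable curves with a $G$-bundle is smooth over the stack of prestable curves. This settles the case $P=P_Y$.

For $P=P_X$ the fiber of $\fB\to\Bun$ is open in $H^0(C,L)$. A local two term resolution of the cohomology of $L$ presents $\fB$ as the zero locus of a section of a vector bundle on a smooth stack. The expected dimension is $\dim\Bun+\chi(L)$, and it suffices to show that this is an upper bound.

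On a tree of rational curves, a line bundle with nonnegative degrees is globally generated and has no $H^1$. This settles genus $0$.

In genus $1$ let $C_0\subset C$ be the minimal subcurve of arithmetic genus $1$. The statement about trees gives
$$h^1(C,L)=h^1(C_0,L)=h^0(C_0,L^{-1}).$$
This number is $1$ if $L|_{C_0}$ is trivial and $0$ otherwise. Tensoring $\N$ with $M\in\mathrm{Pic}^0(C)$ replaces $L$ by $L\otimes M^2$. So $L|_{C_0}$ is trivial only on a nowhere dense closed substack of $\Bun$. Over it the fibers have dimension $\chi(L)+1$, and the bound follows.
\end{proof}

In particular $\nu^![\fT]=[T]^\vir$, and $[\fM]^\vir$ has dimension $\dim\fT+\kappa$.

\begin{prop}\label{prop:vanish}
Consider the graphs contributing to $F_g^X$ or $F_g^Y$, where $g\leq 1$ and $(N_g)$ holds. A graph contributes zero if it has a vertex on $P$ which has genus $0$, or which is stable with $\kappa>0$.
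\end{prop}

\begin{proof}
By Lemma \ref{lem:deg}, the integrand at a vertex on $P$ is pulled back from $D^m\times\Sigma^k$. For a stable vertex it is therefore pulled back from $T$. If $\kappa>0$, then $\rho_*[\fM]^\vir$ has dimension larger than $\dim\fT$. It vanishes, and \eqref{eq:push} gives the claim. The case $(g,k+m)=(1,0)$ reduces to $k=1$ by the divisor equation for an ample class on $\Sigma$.

A stable vertex of genus $0$ has $\kappa\ge3$. An unstable vertex of genus $0$ has $m\ge1$, because the total class satisfies $\bar\beta\neq0$. Its curves lie in fibers of $\pi$. So its integrand is pulled back from the $m$-fold fiber product of $D$ over $\Sigma$, which has dimension $n-3+2m$. The virtual dimension is $n-3+2\sum\mu_i+k+m$, which is larger.
\end{proof}

\subsection{Genus zero}\label{sec:g0}
Proposition \ref{prop:vanish} leaves a single graph in genus $0$. To describe the quantum product we also need one insertion that does not come from $X_0$. For $V=X$ or $Y$ write
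$$\lla\delta\rra^V=\sum_{\bar\beta\neq0}\sum_k\frac{Q^\beta}{k!}\langle\delta,\tau^k\rangle^V_{0,\beta}.$$
On $X$ we always replace $Q^\beta$ by $Q^{\bar\beta}$.

Let $\Theta\subset P\times_\Sigma D$ be the divisor of pairs $([\varphi:u],v)$ with $(\varphi,v)=0$. Its fiber over $v$ is the tangent hyperplane section at $v$, which is swept out by the lines through $v$. For $P_X$ it is irreducible over each $\Sigma_i$.

For $P_Y$ the hyperplane section is a pair of planes, and $\Theta=\Theta_0+\Theta_1$. The fiber of $\Theta_0$ is a fiber of $P_Y\to Z$, and its lines have class $0$ in $Y$. The general line in a fiber of $\Theta_1$ has class $\ell_i$ in $Y$. Inside a fiber of $\pi$, the exceptional curve has intersection number $1$ with the first plane and $-1$ with the second.

\begin{prop}\label{prop:one}
Assume $(N_0)$. Let $\delta$ be a cohomology class defined near the special fiber of one of the two degenerations. Let $\tilde\delta$ and $\delta_P$ be its restrictions to $\tX$ and $P$, and suppose that $\pi_*\delta_P=0$. Then
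$$\lla\delta\rra^V=I_0(\tilde\delta;\tau)+\int_\Theta\delta_P\cup R(\tau),$$
where $I_0(\tilde\delta;\tau)$ is $I_0$ with the extra insertion $\tilde\delta$. For $V=Y$, the integral over the part of $\Theta_1$ above $\Sigma_i$ is weighted by $Q^{\ell_i}$.
\end{prop}

\begin{proof}
A vertex on $P$ which does not carry $\delta$ contributes zero, by the proof of Proposition \ref{prop:vanish}. So the graphs with $\delta$ on $\tX$ give $I_0(\tilde\delta;\tau)$.

Suppose that $\delta$ lies on a stable vertex on $P$. We record the position of its marking by mapping $M_v$ to $T^+=T\times_\Sigma P$ and $\fM$ to $\fT^+=\fT\times_\fS\fP$. The stack $\fT$ is smooth, and $\fT^+\to\fT$ is flat with integral fibers of dimension $3$. Since $\kappa\ge3$, the pushforward of $[\fM]^\vir$ is a locally constant multiple of $[\fT^+]$, possibly zero. Thus the pushforward of $[M_v]^\vir$ to $T^+$ is a flat pullback from $T$. Integrating $\delta_P$ along the fibers gives $\pi_*\delta_P=0$.

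If $\delta$ lies on an unstable vertex, that vertex has exactly one other marking. It is a contact marking, of some order $\mu$. The virtual dimension is $n-1+2\mu$, while $P\times_\Sigma D$ has dimension $n+2$. So only $\mu=1$ contributes. The curves are then lines, together with exceptional curves when $P=P_Y$, and the evaluation map lands in $\Theta$.

A general point of a component of $\Theta$ determines a unique line. This line avoids $Z$ and the singular fibers, and it is transverse to $D$. Its normal bundle is $\O(1)\oplus\O^{n-2}$, so it is unobstructed. Hence each component of $\Theta$ appears once, in the class of its general line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:0}]
By Proposition \ref{prop:vanish}, both $F^X_0$ and $F_0^Y$ are the specialization of the finite series $I_0$. This proves (a). For (b) we apply Proposition \ref{prop:one} three times.

First let $\delta\in H^*(Y)$ be arbitrary, and extend it by pullback. Then $\delta_P$ comes from $Z$, so $\pi_*\delta_P=0$. Hence $\lla\delta\rra^Y$ is finite, and so are its derivatives in $\tau$. Classes $\beta\ne0$ with $\bar\beta=0$ do not contribute to a product of elements of $K_Y$. Indeed, for such a class the integrand descends along the map that forgets a marking with an insertion from $X_0$. Thus the specialized product is defined.

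Next let $\delta=j_*p^*\alpha$ with $\alpha\in H^*(\Sigma_i)$, and extend it along the proper transform of $Z\times\A^1$. Then $\tilde\delta=0$ and $\pi_*\delta_P=0$. The intersection numbers noted above give
\begin{equation}\label{eq:Z}
\lla j_*p^*\alpha\rra^Y=(1-Q^{\ell_i})\int_{\Sigma_i}\alpha\cup\tilde r(\tau).
\end{equation}
The right side specializes to zero. The space $X_0$ is obtained from $Y$ by collapsing $Z$ to $\Sigma$. By Mayer--Vietoris, the kernel of $\psi_*$ on homology is $j_*(\ker p_*)$. So $K_Y^\perp$ consists of the classes $j_*p^*\alpha$, and $K_Y$ is closed under the product. Applying the derivation $Q^\beta\mapsto(A\cdot\beta)Q^\beta$ to \eqref{eq:Z} also shows that the series $r$ in \eqref{eq:r} is the specialization of $\tilde r$.

Finally, $c$ factors through the usual collapse of $X$ onto $\tX\cup_DP_X$. Then $U=c^{-1}(\Sigma)$ is a manifold with boundary whose interior is $P_X\setminus D$, and $X_0$ is obtained by collapsing $U$ to $\Sigma$. By Mayer--Vietoris, every class in $\ker c_*$ is represented by a cycle in $P_X\setminus D$ whose image in $H_*(\Sigma)$ is zero.

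Transport such a cycle to the nearby fibers and let $\delta$ be the Poincar\'e dual of the resulting family. Then
$$\tilde\delta=0,\qquad\pi_*\delta_P=0,\qquad\delta_P\cup[D]=0.$$
The class of $\Theta$ is the sum of the pullback of $[D]\in H^2(P_X)$ and a class pulled back from the second factor. Hence $\lla\delta\rra^X=0$, and $K_X$ is closed under the product.

By the Frobenius property, $K_X\cap K_X^\perp$ and $K_Y\cap K_Y^\perp$ are ideals. Each quotient is $H^*(X_0)$ modulo the radical of the pairing $\int_{X_0}\gamma\cup\gamma'$. The three point functions agree by (a).
\end{proof}

\subsection{Genus one}\label{sec:g1}
Assume $(N_1)$. By Proposition \ref{prop:vanish}, a graph which contributes in genus $1$ is either a single vertex on $\tX$ or a star. The center of the star is a genus $1$ vertex $v$ on $P$ with $\kappa=0$. By \eqref{eq:kappa} this means that
$$L\cdot\beta_0=0\quad\text{and}\quad\mu_1=\dots=\mu_m=1.$$
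Each of the $m$ outer vertices contributes $R(\tau)$. In this section we abbreviate $w\cdot\beta_0\in\Z/2$ to $w$. It is the topological type of the $G$-bundle on the source curve. We assume $k+m\ge1$ in statements about cycles. The remaining numerical case follows from the divisor equation.

\begin{prop}\label{prop:X}
For $P=P_X$ we have
$$\rho_*[M_v]^\vir=\big(1-(-1)^{m+w}\big)[T]^\vir+(-1)^{m+w}[T_B]^\vir.$$
\end{prop}

\begin{proof}
The bundle $L$ has degree zero on every component of $C$, so $\varepsilon$ vanishes either nowhere or identically. Let $\fT'$ and $\fT''$ be the two corresponding loci in $\fT$. The first is open and parametrizes $SO_4$-bundles. The second is closed and parametrizes $G$-bundles. Both are smooth of dimension $\dim\fT$, and we may discard their parts of type different from $w$.

At a general point of $\fT''$ we have $H^0(L)=0$, so $\fT$ coincides with $\fT''$ near that point. Therefore
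$$[\fT]=[\overline{\fT'}]+[\fT''].$$
The preimage of $BG\subset[\A^1/G]$ in $\Sigma$ is $B$, so $\nu^![\fT'']=[T_B]^\vir$. By \eqref{eq:push} it suffices to prove that
\begin{equation}\label{eq:mult}
\rho_*[\fM]^\vir=\big(1-(-1)^{m+w}\big)[\overline{\fT'}]+[\fT''].
\end{equation}
Fix a general point $(C,p_i,\N,v_i,\varepsilon)$ of $\fT'$ or $\fT''$. In particular $C$ is nonsingular.

\smallskip
\emph{Step 1: a Hecke modification.} Near $p_i$ choose a coordinate $z$ and a frame $e_1,\dots,e_4$ of $\N$ such that $q=x_1x_2-x_3x_4$ and $e_1(p_i)$ spans $v_i$. Let $\N'$ be the bundle which agrees with $\N$ away from the $p_i$ and has the frame
$$z^{-1}e_1,\quad ze_2,\quad e_3,\quad e_4$$
near $p_i$. It does not depend on the choices, and $q$ is nondegenerate on it. The same operation applied to $\N'$ and the lines $v_i'$ spanned by $ze_2$ gives back $\N$. Hence $(\N',v_i')$ is again general. The loop $\mathrm{diag}(z^{-1},z,1,1)$ generates $\pi_1(SO_4)$, so $\N'$ has type $m+w$.

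A general $SO_4$-bundle of even type on $C$ has no sections, as a sum of nontrivial degree zero line bundles shows. The bundle $\mathcal{E}nd(V)$, with $V$ stable of rank $2$ and odd degree and with $q=\det$, has odd type. It is the sum of the four $2$-torsion line bundles. Its adjoint bundle has no cohomology, so it is the general bundle of odd type. Its sections are the multiples of the identity, which is not isotropic. Twisting either example by a general line bundle of degree zero gives a bundle without sections. We conclude:
\begin{itemize}
\item $H^0(\N')=0$ over $\fT''$, and also over $\fT'$ if $m+w$ is even.
\item Over $\fT'$ with $m+w$ odd, $H^0(\N')=\CC\varphi_0$ with $q(\varphi_0)=\varepsilon$. Since $v_i'$ is general, it is not orthogonal to $\varphi_0(p_i)$. So $\varphi_0$ has a pole at each $p_i$ as a section of $\N$.
\end{itemize}

\smallskip
\emph{Step 2: the points of the fiber of $\rho$.} The source of such a point is $C$ with trees of rational curves attached. Let $d_x\ge0$ be the degree of $D$ on the tree at $x\in C$. By \eqref{eq:balance}, the pullback of $\O(D)$ to $C$ is $\O(\sum p_i-\sum d_xx)$. In this description the map on $C$ is $[\varphi:u]$, where $u$ is the constant $1$ or $0$ and $\varphi$ is a rational section of $\N$ with $q(\varphi)=\varepsilon u^2$.

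We claim that $\varphi\in H^0(\N')$. It is regular away from the $p_i$. At $x=p_i$ there are three cases.
\begin{itemize}
\item If $d_x=0$, then $\varphi$ has a simple pole with nonzero residue in $v_i$. Since $q(\varphi)$ is regular, the coordinate $x_2$ of $\varphi$ vanishes at $p_i$.
\item If $d_x=1$, then $\varphi$ is regular. The tree maps to a line in the quadric through $[\varphi(p_i):u]$ and $v_i$. So $(\varphi(p_i),v_i)=0$, and again $x_2$ vanishes at $p_i$.
\item If $d_x\ge2$, then $\varphi(p_i)=0$.
\end{itemize}
This proves the claim. Since $\N'$ has no nonzero isotropic section, $u=1$. It follows that $d_{p_i}\le1$ and that all other $d_x$ vanish. The markings of $C$ are distinct, so stability excludes contracted components.

Thus the fiber over $\fT'$ is empty if $m+w$ is even. If $m+w$ is odd, it consists of the two maps $[\pm\varphi_0:1]$ with source $C$. The fiber over $\fT''$ is a single point. There $C$ maps to the vertex section $[0:1]$, and the line joining the vertex to $v_i$ is attached at $p_i$. None of these maps has automorphisms over $\fT$, and none has a component in $D$.

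\smallskip
\emph{Step 3: these points are reduced.} A first order deformation of $[\pm\varphi_0:1]$ in the fiber is a rational section $\varphi_1$ of $\N$ with $(\varphi_0,\varphi_1)=0$. It has at most simple poles at the $p_i$, with residues in $v_i$. Since $\varphi_0$ has a pole at $p_i$, the orthogonality forces the coordinate $x_2$ of $\varphi_1$ to vanish there. So $\varphi_1\in H^0(\N')=\CC\varphi_0$, and then $\varphi_1=0$.

Now consider a deformation of the point over $\fT''$, with base $\CC[\lambda]/(\lambda^2)$. Near the $i$-th line the source is given by $zy=c_i\lambda$, where $y$ is a coordinate on $\P^1$ and the contact marking is $y=\infty$. After rescaling $y$, the map is $[\varphi:1]$ with
$$\varphi=ye_1+\lambda f_i(z),$$
where $f_i$ is a local section of $\N$. The equation $q(\varphi)=0$ says that $(e_1,f_i)$ vanishes at $p_i$. Away from the lines we have $\varphi=\lambda\varphi_1$, where $\varphi_1=c_iz^{-1}e_1+f_i(z)$ near $p_i$. So $\varphi_1\in H^0(\N')=0$. Hence all $c_i$ and $f_i$ vanish, and the deformation is trivial.

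\smallskip
We have shown that $\rho$ is unramified at the points of the fiber. The target $\fT$ is smooth at their images. Near these points $\fM$ has a perfect obstruction theory over a smooth stack, because no component maps into $D$. So its dimension is at least its virtual dimension, which is $\dim\fT$. Therefore $\rho$ is \'etale there and $[\fM]^\vir=[\fM]$ there. This proves \eqref{eq:mult}.
\end{proof}

For $P=P_Y$ the fibers of $\rho$ include curves of all large degrees inside $Z$, and we argue indirectly. The part of $\fT$ of type $w$ is open in a smooth connected stack which does not depend on $\Sigma$. So $\rho_*[\fM]^\vir$ is a multiple of its fundamental class, and
\begin{equation}\label{eq:a}
\rho_*[M_v]^\vir=a^w_{m,d}\,[T]^\vir
\end{equation}
for universal rational numbers $a^w_{m,d}$. They do not depend on $k$. Indeed, adding an interior marking pulls the virtual class back to the universal source curve, which has degree one over $C$.

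We determine $\sum_da^w_{m,d}$ from one family of examples. Let $E$ be an elliptic curve, $o\in E$, and $w\in\{0,1\}$. Take
\begin{equation}\label{eq:example}
\Sigma=E,\qquad \N=\O(wo)\oplus\O(-wo)\oplus\O\oplus\O,\qquad q=x_1x_2-x_3x_4,\qquad\varepsilon=1.
\end{equation}
Let $H=c_1(\O(1))$ on $\P(\N\oplus\O)$. Consider the absolute genus $1$ invariants of the fourfold $P$ with $m$ point insertions. Let $A^w_m(P)$ be their sum over all classes of degree $1$ over $E$ and of $H$-degree $m$.

\begin{lemma}\label{lem:test}
These sums have finitely many nonzero terms, and
$$A_m^w(P_X)=3+(-1)^{m+w},\qquad A_m^w(P_Y)=3+3(-1)^{m+w}.$$
\end{lemma}

\begin{proof}
Let $F$ be the fiber of $P\to E$. It is a nonsingular quadric threefold or the small resolution of a quadric cone, and $c_1(F)=3H$.

Suppose first that $w=0$, so that $P=F\times E$. By the product formula \cite{Beh99}, we are counting maps to $F$ from a fixed pointed elliptic curve. If $m=0$ we first insert the class of a fiber by the divisor equation. The genus reduction and splitting axioms identify the generating series with the trace $\Tr(\mathrm{pt}^{*m})$ on the small quantum cohomology of $F$.

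Three general points of $F$ lie on a unique conic, namely the section by the plane they span. By dimension this is the only invariant contributing to $\mathrm{pt}*\mathrm{pt}$. So $\mathrm{pt}*\mathrm{pt}$ is a Novikov monomial times the unit. For $m$ even the sum is therefore $\dim H^*(F)$, which is $4$ or $6$.

For $m$ odd the sum is the value of $\Tr(\mathrm{pt})$ at $Q=1$. By the unit and divisor axioms this is $2\sum_\beta S_\beta\cdot\beta$. Here $\beta$ runs over the classes of $H$-degree $1$, and $S_\beta$ is the virtual class of the surface swept out by the curves through a general point. For the quadric $S_\beta=H$, and we get $2$.

For the resolved cone, let $h$ be the fiber class of $F\to\P^1$. Only two classes sweep out a surface. The first has $h\cdot\beta=0$ and $S_\beta=h$. The second has $h\cdot\beta=1$ and $S_\beta=H-h$. In both cases $S_\beta\cdot\beta=0$. This proves the lemma for $w=0$.

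It remains to show that $A^1_m=A^0_{m+1}$, term by term up to a shift of classes. In other words, we show that the Seidel element \cite{Sei97} of the relevant loop is the point class. Degenerate $E$ to $E\cup_o\P^1$. For $A^0_{m+1}$ move one point condition to the part over $\P^1$. For $A^1_m$ move the twist there, so that the bundle is trivial on $E$ and is $\O(1)\oplus\O(-1)\oplus\O^2$ on $\P^1$. The parts over $E$ are the same. By the degeneration formula, it suffices to show that each part over $\P^1$ contributes the class of a point of the common fiber $F$, in a single curve class.

In the first case $H$-degree $0$ gives the constant section through the chosen point, which we take away from $Z$. In $H$-degree $1$ the evaluation cycle has dimension $3$. It is supported on the surface swept out by the lines through the point, so it vanishes.

In the second case the least $H$-degree is $-1$. It gives only the section defined by the summand $\O(1)$. This section is disjoint from $Z$ and has normal bundle $\O(-1)^3$. In $H$-degree $0$ the evaluation cycle has dimension $3$. Each curve consists of a section of degree $0$, or of the previous section and a line, together with exceptional curves. All of these lie in $\{x_2=0\}$, so the cycle vanishes.

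In both cases higher degrees give cycles of dimension larger than $3$.
\end{proof}

\begin{prop}\label{prop:Y}
For fixed $m$ and $w$, only finitely many $a^w_{m,d}$ are nonzero, and
$$\sum_da^w_{m,d}=1+(-1)^{m+w}.$$
\end{prop}

\begin{proof}
With the data \eqref{eq:example}, the family $q(\varphi)=tu^2$ defines a conifold transition from $Y=P_Y$ to $X=P_X$. It has $L=\O$ and $B=\emptyset$. We apply the degeneration formula to the invariants of Lemma \ref{lem:test}.

The point class of $X_0$ restricts to zero on $\Sigma$, so all insertions lie on $\tX$. Consider an outer vertex of a star, with $H$-degree $e\geq1$ and with $l$ point insertions. Its evaluation cycle has dimension $3e-3l$, and its image in the curve $\Sigma$ vanishes unless $e=l$. Rational curves lie in fibers over $E$, and the points can be chosen in different fibers. So $e=l=1$. The vertex is then the line joining the given point to the vertex of its fiber, and it contributes the point class of $E$.

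Hence a contributing star has $m$ outer vertices and $\beta_0=[E]$. We have $\langle\mathrm{pt}^m\rangle^E_{1,[E]}=1$. By \eqref{eq:a}, the invariant of $Y$ in the class indexed by $d$ is $a^w_{m,d}$ plus a coefficient of $I_1$. The series $I_1$ is finite, so Lemma \ref{lem:test} gives the first claim.

Summing over $d$ and subtracting the formula for $X$, we obtain from Proposition \ref{prop:X} and Lemma \ref{lem:test} that
$$\sum_da_{m,d}^w-\big(1-(-1)^{m+w}\big)=A^w_m(P_Y)-A^w_m(P_X)=2(-1)^{m+w}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Integrating over the fibers of $D^m\to\Sigma^m$ replaces each $R(\tau)$ by $\tilde r(\tau)$. For a given $\bar\beta$ there are finitely many choices of $\beta_0$ and $m$, because every term of $\tilde r$ has nonzero image in $X_0$. The series $I_1$ and $\tilde r$ are finite, so $F_1^Y$ is finite by Proposition \ref{prop:Y}.

The contribution $I_1$ cancels in the difference. Propositions \ref{prop:X} and \ref{prop:Y} give
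$$F^Y_1-F_1^X=\bigg[\sum_{L\cdot\beta_0=0}\ \sum_{k,m}\frac{(-1)^{m+w\cdot\beta_0}\,Q^{\bar\beta_0}}{k!\,m!}\Big(2\,\langle\tau^k,r^m\rangle^\Sigma_{1,\beta_0}-\langle\tau^k,r^m\rangle^B_{1,\beta_0}\Big)\bigg]_+.$$
The last invariant is summed over the classes on $B$ with image $\beta_0$. This is the stated formula.
\end{proof}

\subsection{Calabi--Yau fourfolds}\label{sec:cy4}
We recall the definitions of \cite{KP08} for a Calabi--Yau fourfold $V$. Classes $S_\beta\in H^4(V)$ are defined by
$$\sum_{\beta\neq 0}\langle\gamma\rangle_{0,\beta}Q^\beta=\sum_{\beta\neq0}(S_\beta\cdot\gamma)\sum_{k\ge1}\frac{Q^{k\beta}}{k^2},$$
and $n_{0,\beta}(\gamma)=S_\beta\cdot\gamma$. The meeting numbers $m_{\beta_1,\beta_2}$ are symmetric, and they vanish unless both classes are nonzero and effective. They are determined by
\begin{align}
m_{\beta_1,\beta_2}&=S_{\beta_1}\cdot S_{\beta_2}+m_{\beta_1,\beta_2-\beta_1}+m_{\beta_1-\beta_2,\beta_2}\qquad(\beta_1\ne\beta_2),\label{eq:m1}\\
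m_{\beta,\beta}&=S_\beta\cdot c_2(V)+S_\beta\cdot S_\beta-\sum_{\beta_1+\beta_2=\beta}m_{\beta_1,\beta_2}.\label{eq:m2}
\end{align}
Finally the numbers $n_{1,\beta}$ are defined by
\begin{multline}\label{eq:KP}
\sum_{\beta\neq0}\langle\ \rangle_{1,\beta}Q^\beta=\sum_\beta n_{1,\beta}\sum_{k\ge1}\frac{\sigma(k)}kQ^{k\beta}
+\frac1{24}\sum_\beta\big(S_\beta\cdot c_2(V)\big)\log(1-Q^\beta)\\
-\frac1{24}\sum_{\beta_1,\beta_2}m_{\beta_1,\beta_2}\log(1-Q^{\beta_1+\beta_2}).
\end{multline}
For a nonzero class $\eta$ on $X_0$ and $V=X$ or $Y$, put $S^V_\eta=\sum_{\bar\beta=\eta}S_\beta$.

\begin{lemma}\label{lem:S}
These sums have finitely many nonzero terms. For $\gamma\in H^4(X_0)$ and $\eta,\eta'\neq0$ we have
$$S^Y_\eta\cdot\gamma=S^X_\eta\cdot\gamma,\qquad S_\eta^Y\cdot S_{\eta'}^Y=S_\eta^X\cdot S_{\eta'}^X,\qquad S_\eta^Y\cdot c_2(Y)=S_\eta^X\cdot c_2(X).$$
\end{lemma}

\begin{proof}
M\"obius inversion preserves finiteness and commutes with specialization. So the proof of Theorem \ref{thm:0} gives the finiteness and the first identity, and shows that $S^V_\eta\in K_V$. Thus $S^X_\eta$ and $S^Y_\eta$ define the same element of $H^4(X_0)$ modulo the radical. This gives the second identity.

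For the third, apply Proposition \ref{prop:one} to $c_2$ of the relative logarithmic tangent bundle of each degeneration. We have $\pi_*\delta_P=0$ by degree. The class $\tilde\delta=c_2(T_{\tX}(-\log D))$ is the same on both sides. The coefficients of $R(0)$ are zero-cycles on $D$. So the integral over $\Theta$ is the degree of $R(0)$ times the value of $c_2(T_F(-\log D))$ on a hyperplane section of a general fiber $F$. We may use the section $D\cap F=\P^1\times\P^1$, and the value is $4$ on both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cy4}]
We have $r(0)\in H^2(\Sigma)$, and $B$ is finite, so the term $\Phi^B$ vanishes at $\tau=0$. Constant maps to $\Sigma$ contribute only through $\langle\mathrm{pt}\rangle_{1,0}=-1/24$. Nonconstant maps occur only for the elliptic components, where $\langle\ \rangle_{1,k[\Sigma_i]}=\sigma(k)/k$. Part (a) now follows from Theorem \ref{thm:1} and the divisor equation.

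The genus $0$ statement in (b) is contained in Lemma \ref{lem:S}. For genus $1$ we first compute the meeting numbers on $Y$ between a class $\beta$ with $\bar\beta\neq0$ and a nonzero class $\epsilon$ with $\bar\epsilon=0$. The multiple cover formula \cite{Voi96}, applied along the fibers of $Z$, gives $S_\epsilon=\sum_{\ell_i=\epsilon}[Z_i]$. Put $\tilde r_i=\int_{\Sigma_i}\tilde r(0)$. By \eqref{eq:Z} and M\"obius inversion,
$$\sum_{\bar\beta\ne0}(Z_i\cdot S_\beta)Q^\beta=(1-Q^{\ell_i})\,\theta_i,\qquad
\theta_i=\sum_{k\ge1}\frac{\mu(k)}{k^2}\,\frac{1-Q^{k\ell_i}}{1-Q^{\ell_i}}\,\tilde r_i(Q^k),$$
where $\mu$ is the M\"obius function. Each $\theta_i$ is finite. The class $\epsilon-\beta$ is not effective, so \eqref{eq:m1} gives
$$\sum_{\bar\beta\neq0}m_{\epsilon,\beta}Q^\beta=\sum_{\ell_i=\epsilon}\theta_i.$$
Let $\sum_\eta\theta_\eta Q^\eta$ be the specialization of $\sum_i\theta_i$. It equals $\sum_{i,k}\mu(k)k^{-1}r_i(Q^k)$, and so
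\begin{equation}\label{eq:theta}
\sum_ir_i=-\sum_\eta\theta_\eta\log(1-Q^\eta).
\end{equation}

For nonzero $\eta_1,\eta_2$, let $M^V_{\eta_1,\eta_2}$ be the sum of $m_{\beta_1,\beta_2}$ over all lifts to $V$. We show by induction on the degree of $\eta_1+\eta_2$ that this sum has finitely many nonzero terms and is the same for $X$ and $Y$.

For $\eta_1\neq\eta_2$ this follows by summing \eqref{eq:m1} and using Lemma \ref{lem:S}. Let $\eta_1=\eta_2=\eta$. On $Y$, the last two terms of \eqref{eq:m1} for distinct lifts add up to $2\theta_\eta$. The splittings in \eqref{eq:m2} with one exceptional part add up to $-2\theta_\eta$. On $X$ neither kind of term occurs. So on both sides
$$M^V_{\eta,\eta}=S_\eta^V\cdot c_2(V)+S^V_\eta\cdot S^V_\eta-\sum_{\substack{\eta'+\eta''=\eta\\ \eta',\eta''\neq0}}M^V_{\eta',\eta''},$$
and Lemma \ref{lem:S} completes the induction.

Now take the part of \eqref{eq:KP} with $\bar\beta\ne0$. On $Y$ every term other than the one containing $n_{1,\beta}$ is finite. Inverting the sum over $k$ shows that $\sum_{\bar\beta\neq 0} n^Y_{1,\beta}Q^\beta$ is finite as well. Specialize, and subtract the identity for $X$ from that for $Y$. The terms with $c_2$ and with $M^V$ cancel. The meeting numbers with an exceptional class leave
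$$-\frac{2}{24}\sum_\eta\theta_\eta\log(1-Q^\eta)=\frac1{12}\sum_ir_i,$$
by \eqref{eq:theta}. By (a) this is exactly $F_1^Y(0)-F_1^X(0)$. Hence the terms containing $n_{1,\beta}$ agree, and (b) follows.
\end{proof}

\appendix
\section{Logarithmic stable maps and universal targets}\label{app}

Let $D$ be a nonsingular divisor in a nonsingular projective variety $V$. We use the stable logarithmic maps of \cite{Che14,GS13}. Their moduli stack is finite over the stack of ordinary stable maps, and their invariants agree with the relative invariants of \cite{Li02} by \cite{AMW14}.

The divisor defines a smooth map from $V$ to $\cA=[\A^1/\mathbb{G}_m]$. The stack $\fM(\cA)$ of prestable logarithmic maps to $\cA$ with given contact orders is pure, of the same dimension as the stack of prestable curves. The two stacks agree on the open locus where no component maps to the closed point of $\cA$. The virtual class of $(V,D)$ is the virtual pullback of $[\fM(\cA)]$, for the obstruction theory given by the cohomology of $f^*T_V(-\log D)$; see \cite{AMW14,AW18}.

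We also use the balancing condition. Suppose that the source of a logarithmic map $f$ consists of a nonsingular component $C$ with trees attached. For $x\in C$, let $m_x$ be the total contact order of the markings at $x$ or on the tree at $x$. Let $d_x$ be the degree of $D$ on that tree. Then
\begin{equation}\label{eq:balance}
f^*\O(D)|_C\cong\O_C\Big(\sum_x(m_x-d_x)\,x\Big).
\end{equation}
Under this isomorphism the equation of $D$ becomes the rational function $1$ if $f(C)\not\subset D$, and $0$ otherwise.

The degeneration formula \cite{Li02} applies to a projective family with nonsingular total space and normal crossing special fiber $V_1\cup_DV_2$. It expresses the specialization of the virtual class as a sum over connected bipartite graphs $\Gamma$. Each vertex carries a space of relative maps to $(V_1,D)$ or $(V_2,D)$, and each edge $e$ joins two contact markings of the same order $\mu_e$. The genus is the sum of the genera of the vertices and of $b_1(\Gamma)$. The term of $\Gamma$ is the product of the virtual classes of its vertices, intersected with the diagonal of $D\times D$ for each edge and weighted by $\prod_e\mu_e/|\mathrm{Aut}\,\Gamma|$. It may be paired with any cohomology classes defined near the special fiber.

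We now construct the diagram \eqref{eq:diagram}, keeping the notation and assumptions of Section \ref{sec:virtual}. For $P=P_X$, the stack $\fP$ is the quotient by $G$ of the nonsingular fourfold
$$\{q(\varphi)=\varepsilon u^2\}\subset\P^4\times\A^1.$$
For $P=P_Y$, it is the quotient by $G$ of the resolved quadric cone. In both cases the divisor $u=0$ is nonsingular, so $\fP\to\cA\times BG$ is smooth and representable.

Let $\fM$ parametrize the following data:
\begin{enumerate}
\item a point $C\to\fS$ of $\fB$;
\item a map $C'\to C$ of prestable marked curves of the same genus which contracts trees of rational curves;
\item a logarithmic map $C'\to\fP$ over $\fS$ with the discrete data of $v$, such that $C'\to\fP\times_\fS C$ is stable.
\end{enumerate}
Evaluation at the contact markings defines $\rho:\fM\to\fT$.

\begin{prop}\label{prop:universal}
The diagram \eqref{eq:diagram} is Cartesian, and $\fM\to\fB$ is proper of Deligne--Mumford type. There are virtual classes on $\fB$ and $\fM$ and a virtual pullback $\nu^!$ such that
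$$\nu^![\fB]^\vir=[\Mb_{g,k+m}(\Sigma,\beta_0)]^\vir,\qquad\nu^![\fM]^\vir=[M_v]^\vir.$$
The operation $\nu^!$ commutes with flat pullback and with proper pushforward of Deligne--Mumford type.
\end{prop}

\begin{proof}
We follow the arguments of \cite{Beh99,Cos06,AW18}. If $C\to\Sigma$ is stable, a contraction $C'\to C$ as in (2) is the stabilization of $C'\to\Sigma$. Since $P=\Sigma\times_\fS\fP$, the diagram is Cartesian.

Over a scheme mapping to $\fB$, the stack $\fM$ lies in the proper stack of stable logarithmic maps to the projective family $\fP\times_\fS C$ which have degree one over $C$ and the prescribed markings. Condition (2) is open, and it is also preserved under specialization. To see the latter, add markings at general points of the special fiber to make $C$ stable, and use the uniqueness of stable limits. This proves properness.

The stack of contractions $C'\to C$ is \'etale over the stack of curves $C'$ \cite{Beh99,AMW14}. The triviality of a $G$-bundle on the contracted trees is an open condition. When it holds, the bundle and the section $\varepsilon$ descend uniquely to $C$. So $\fM$ is \'etale over the stack of all prestable logarithmic maps to $\fP$. The cohomology of $f^*T_{\fP/\cA\times BG}$ therefore gives a perfect obstruction theory for $\fM$ over the stack of logarithmic maps to $\cA\times BG$. That stack is smooth over $\fM(\cA)$, and we obtain $[\fM]^\vir$. In the same way $f^*T_{\fS/BG}$ defines $[\fB]^\vir$.

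The map $\Sigma\to\fS$ is smooth and representable. So the cohomology of $f^*T_{\Sigma/\fS}$ is a perfect obstruction theory for $\nu$, and it defines $\nu^!$ by \cite{Man12a}. Contracting rational trees does not change the cohomology of a bundle pulled back from $C$. Hence this theory pulls back to the one given by $T_{P/\fP}$ for the map $M_v\to\fM$. The exact sequence
$$0\to T_{P/\fP}\to T_{P/\cA\times BG}\to T_{\fP/\cA\times BG}|_P\to0$$
gives a compatible triple of obstruction theories, and so does the corresponding sequence for $\Sigma\to\fS\to BG$. Functoriality of virtual pullbacks \cite{Man12a} yields the two identities. The same argument applies to $B\to BG$.

All the stacks involved have affine stabilizers, because $(g,k+m)\neq(1,0)$. So the intersection theory of \cite{Kre99} applies. The last assertion is proved in \cite{Man12a}, with \cite[Appendix B]{BS22} and \cite{HW23} for pushforwards that are proper but not projective.
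\end{proof}

\end{document}
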